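\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathbb B}
\newcommand{\bX}{\mathbf X}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\cP}{\mathcal P}

\title{A short proof of the stationary Wong--Zakai approximation\\ of rough random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Gao and Schmalfuss proved that the moving averages of a fractional Brownian motion with Hurst index $H\in(\frac13,\frac12]$ converge as rough paths on a shift-invariant set of full measure. They deduced the convergence of solutions and of random dynamical systems for equations with Lipschitz drift and $C_b^3$ diffusion coefficient. We give a short proof of these results, with a pathwise rate. We differentiate the iterated integral in the width of the averaging window and show that the derivative is integrable at width zero. The only estimates taken from the literature are the classical Kolmogorov criterion and the sewing lemma.
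\end{abstract}

\section{Introduction}

The subject of this note is the rough differential equation
\begin{equation}\label{rde}
dy=(Ay+f(y))\,dt+g(y)\,d\bw ,
\end{equation}
in which $A$ is a matrix, $f$ is Lipschitz, $g\in C^3_b$, and $\bw$ is the canonical lift of a fractional Brownian motion $\omega$ with Hurst index $H\in(\frac13,\frac12]$.

\smallskip
Approximating the noise by differentiable paths goes back to Wong and Zakai \cite{WZ}. For dynamical questions the approximation should commute with time shifts, and a natural choice is
\begin{equation}\label{W}
W_\delta(t,\omega)=\frac1\delta\int_0^t(\omega_{r+\delta}-\omega_r)\,dr,\qquad 0<\delta\le1 .
\end{equation}
Let $\bw_\delta$ be this path together with its iterated integral. For $H=\frac12$, Gao et al.\ \cite{GGGLS} proved that $\bw_\delta\to\bw$ along rapidly decreasing sequences. Cao, Gao and Schmalfuss \cite[Theorems 3.1 and 3.2]{CGS} treated all $H\in(\frac13,\frac12]$ and the full limit $\delta\to0$, both in $L^q$ and on a shift-invariant set of full measure. They then obtained the convergence of the solutions of \eqref{rde} and of the associated random dynamical systems \cite[Theorems 4.1 and 4.2]{CGS}. We reprove all four theorems.

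\smallskip
The proof in \cite{CGS} first bounds the two-dimensional variation of the covariances of $W_\delta$ and $\omega-W_\delta$. It then applies the two-dimensional Young inequality, hypercontractivity and a Kolmogorov criterion for rough path distances. The Borel--Cantelli lemma gives convergence along a sequence, and a further estimate fills the gaps in that sequence. The moment bounds can also be drawn from the general theory of Gaussian rough paths, see Friz and Victoir \cite[Chapter 15]{FV}, Friz and Riedel \cite{FR} and the simplification by Riedel and Xu \cite{RX}. That theory rests on the same tools, and one still has to pass from moments to almost sure convergence in a continuous parameter.

\smallskip
Our proof needs none of these steps. Instead of comparing $\bw_\delta$ with its limit, we differentiate it in $\delta$. After an integration by parts, the derivative of the second level consists of two boundary terms and the increment of an ordinary path $Z^\delta$. The boundary terms are controlled by the H\"older norm of $\omega$. The path $Z^\delta$ is controlled by one variance computation, which uses only that the autocovariance of fractional Gaussian noise is bounded and integrable. It follows that the derivative is almost surely integrable at $\delta=0$. This gives convergence along all $\delta$ together with a rate, and the set on which it holds is visibly shift invariant.

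\smallskip
Differentiation in a smoothing scale is not a new device. Our identity is Stokes' formula for the extension of a function by its averages, a method familiar from the study of distributional Jacobians \cite{BN}. Scale derivatives are also the basis of Duch's flow approach, which Chandra and Ferdinand \cite{CF} applied to fractional noise to obtain convergence in probability for $C^9$ coefficients. The recent preprint of Han \cite{Han} develops a scale calculus in connection with the locality of lifts; we have not compared its formulas with ours. We claim no novelty for the identity itself. Our contribution is the short proof of the theorems of \cite{CGS} that it yields.

\smallskip
For equations with unbounded drift, well-posedness was studied by Riedel and Scheutzow \cite{RS} and by Duc \cite{Duc}. The argument of \cite{CGS} builds on Duc's estimates and uses two families of stopping times. We use instead the standard remainder method of Gubinelli \cite{Gub} and Davie \cite{Dav} in H\"older norms. It is arranged so that a single computation gives both the a priori bound and stability. Existence and uniqueness then follow, so no theorem on rough differential equations is assumed.

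\smallskip
Section 2 fixes the notation. The convergence of the noise is proved in Section 3, and that of the solutions and cocycles in Section 4. The Appendix states the two classical lemmas that we quote.

\section{Preliminaries}

Throughout, $I$ and $J$ are compact intervals, $|I|$ is the length of $I$, and $\frac13<\beta<H\le\frac12$. The letter $C$ denotes constants whose value may vary. For a function $F_{s,t}$ of $s\le t$ in $I$, put
\[
\|F\|_{\gamma,I}=\sup_{s<t}\frac{|F_{s,t}|}{(t-s)^\gamma},\qquad
\|F\|_{p\text{-var},I}=\sup_{\cP}\Big(\sum_{[u,v]\in\cP}|F_{u,v}|^p\Big)^{1/p},
\]
where $\cP$ runs over the partitions of $I$. For a path $y$ these seminorms refer to the increments $y_{s,t}=y_t-y_s$, and $\|y\|_{\infty,I}=\sup_{t\in I}|y_t|$. Directly from the definitions,
\begin{equation}\label{var}
\|F\|_{1/\gamma\text{-var},I}\le |I|^\gamma\|F\|_{\gamma,I},\qquad 0<\gamma\le1 .
\end{equation}

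\begin{definition}
A \emph{rough path} on $I$ is a pair $\bX=(X,\XX)$, with values in $\R^d$ and $\R^{d\times d}$, such that $|\bX|_{\beta,I}:=\|X\|_{\beta,I}+\|\XX\|_{2\beta,I}<\infty$ and Chen's relation holds:
\[
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t},\qquad s\le u\le t .
\]
Only the increments of $X$ matter. The distance between two rough paths is
\[
\rho_{\beta,I}(\bX,\tilde\bX)=\|X-\tilde X\|_{\beta,I}+\|\XX-\tilde\XX\|_{2\beta,I}.
\]
The \emph{lift} of a $C^1$ path $X$ is given by $\XX_{s,t}=\int_s^tX_{s,r}\otimes\dot X_r\,dr$. Limits of such lifts in $\rho_{\beta,I}$ are called \emph{geometric}.
\end{definition}

Let $\Omega$ be the space of continuous paths $\omega:\R\to\R^d$ with $\omega_0=0$, with the topology of locally uniform convergence and its Borel $\sigma$-algebra. Under $\mathbb P$ the components of $\omega$ are independent centered Gaussian processes with $\E(\omega^i_{s,t})^2=|t-s|^{2H}$. The shifts $\theta_\tau\omega=\omega_{\tau+\cdot}-\omega_\tau$ form a measurable flow that preserves $\mathbb P$. We write $|\cdot|_{L^q}$ for the norm of $L^q(\mathbb P)$, always with $q<\infty$.

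\begin{definition}\label{canon}
The \emph{canonical lift} $\bw=(\omega,\BB)$ (see \cite{CQ} and \cite[Chapter 10]{FH}) is the continuous process specified, up to a null set, by
\[
\BB^{ij}_{s,t}=\lim_{|\cP|\to0}\Sigma^{ij}(\cP)\ \text{ in }L^2\quad(i<j),\qquad
\Sigma^{ij}(\cP)=\sum_{[u,v]\in\cP}\omega^i_{s,u}\,\omega^j_{u,v},
\]
and by $\BB^{ij}_{s,t}+\BB^{ji}_{s,t}=\omega^i_{s,t}\omega^j_{s,t}$ for all $i,j$. Here $\cP$ is a partition of $[s,t]$ with mesh $|\cP|$.
\end{definition}

This definition is used only to identify the limit of $\bw_\delta$. The proof that the limit exists does not depend on it.

\begin{definition}
Let $\Omega'\subset\Omega$ be a $\theta$-invariant Borel set of full measure. A \emph{continuous random dynamical system} over $\Omega'$ is a measurable map $\varphi:\R^+\times\Omega'\times\R^m\to\R^m$, continuous in $(t,\xi)$, with
\begin{equation}\label{cocycle}
\varphi(0,\omega,\xi)=\xi,\qquad \varphi(t+s,\omega,\xi)=\varphi(t,\theta_s\omega,\varphi(s,\omega,\xi)).
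\end{equation}
\end{definition}

\section{Approximation of the fractional Brownian rough path by moving averages}

For $0<\delta\le1$, consider the moving average of $\omega$ and its derivatives in $t$ and in $\delta$:
\begin{equation}\label{XV}
X^\delta_t=\frac1\delta\int_0^{\delta}\omega_{t+u}\,du,\qquad
\dot X^\delta_t=\frac{\omega_{t,t+\delta}}{\delta},\qquad
V^\delta_t:=\partial_\delta X^\delta_t=\frac1{\delta^2}\int_0^{\delta}\omega_{t+u,t+\delta}\,du .
\end{equation}
Since $W_\delta(t,\omega)=X^\delta_t-X^\delta_0$, the rough path $\bw_\delta$ is the lift $(X^\delta,\XX^\delta)$ of $X^\delta$. Define a matrix-valued path by
\[
Z^\delta_t=\int_0^t\big(V^\delta_r\otimes\dot X^\delta_r-\dot X^\delta_r\otimes V^\delta_r\big)\,dr .
\]
All these objects are built from increments of $\omega$ in a time-homogeneous way, so
\begin{equation}\label{shift}
\XX^\delta_{s,t}(\theta_\tau\omega)=\XX^\delta_{s+\tau,t+\tau}(\omega),\qquad
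Z^\delta_{s,t}(\theta_\tau\omega)=Z^\delta_{s+\tau,t+\tau}(\omega).
\end{equation}

The first lemma is deterministic.

\begin{lemma}\label{stokes}
For every $\omega\in\Omega$, $s\le t$ and $0<\varepsilon<\delta\le1$,
\begin{equation}\label{key}
\XX^\delta_{s,t}-\XX^\varepsilon_{s,t}
=\int_\varepsilon^\delta\big(X^h_{s,t}\otimes V^h_t-V^h_s\otimes X^h_{s,t}+Z^h_{s,t}\big)\,dh .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $\omega$ under locally uniform convergence, so we may assume that $\omega$ is smooth. Then
\[
\partial_h\XX^h_{s,t}=\int_s^t(V^h_r-V^h_s)\otimes\dot X^h_r\,dr+\int_s^tX^h_{s,r}\otimes\dot V^h_r\,dr .
\]
Integration by parts turns the last integral into $X^h_{s,t}\otimes V^h_t-\int_s^t\dot X^h_r\otimes V^h_r\,dr$. Hence $\partial_h\XX^h_{s,t}$ is the integrand in \eqref{key}.
\end{proof}

The second lemma contains the probabilistic cancellation.

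\begin{lemma}\label{gauss}
Let $a$ be a continuous real process independent of $\omega^j$. For $q\ge2$, $\gamma\in[\frac12,1]$ and $s<t$,
\[
\Big|\int_s^ta_r\dot X^{\delta,j}_r\,dr\Big|_{L^q}\le C(H,q)\,\delta^{H-\gamma}(t-s)^\gamma\sup_{s\le r\le t}|a_r|_{L^q}.
\]
\end{lemma}

\begin{proof}
We have $\E\dot X^{\delta,j}_r\dot X^{\delta,j}_{r'}=\delta^{2H-2}c((r-r')/\delta)$, where
\[
c(u)=\tfrac12|u+1|^{2H}+\tfrac12|u-1|^{2H}-|u|^{2H}.
\]
The function $c$ is bounded and integrable: it vanishes outside $[-1,1]$ if $H=\frac12$, and it is $O(|u|^{2H-2})$ at infinity if $H<\frac12$. Conditionally on $a$, the integral in the lemma is a centered Gaussian variable. Since $2|a_ra_{r'}|\le a_r^2+a_{r'}^2$, its variance satisfies
\[
\sigma^2=\delta^{2H-2}\int_s^t\!\!\int_s^ta_ra_{r'}\,c\Big(\frac{r-r'}\delta\Big)\,dr\,dr'
\le C\delta^{2H-2}\min(\delta,t-s)\int_s^ta_r^2\,dr .
\]
The $L^q$ norm of the integral equals $C(q)|\sigma^2|_{L^{q/2}}^{1/2}$. We conclude by Minkowski's inequality and the bound $\min(\delta,t-s)\le\delta^{2-2\gamma}(t-s)^{2\gamma-1}$.
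\end{proof}

The third lemma will identify the limit. It compares $\XX^\delta$ with a regularized forward integral in the sense of Russo and Vallois \cite{RV}, which is an average of Riemann sums.

\begin{lemma}\label{ident}
For fixed $s<t$, $\XX^\delta_{s,t}\to\BB_{s,t}$ in probability as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $\XX^{\delta,ij}_{s,t}+\XX^{\delta,ji}_{s,t}=X^{\delta,i}_{s,t}X^{\delta,j}_{s,t}\to\omega^i_{s,t}\omega^j_{s,t}$, it suffices to treat $i<j$. For $0<u<\delta<t-s$, let $\cP_u$ be the partition of $[s,t]$ cut out by the grid $s+u+\delta\mathbb Z$. Its first interval contributes nothing to $\Sigma^{ij}(\cP_u)$, so
\[
\int_0^\delta\Sigma^{ij}(\cP_u)\,du=\int_s^t\omega^i_{s,r}\,\omega^j_{r,(r+\delta)\wedge t}\,dr .
\]
Therefore
\[
\XX^{\delta,ij}_{s,t}=\frac1\delta\int_0^\delta\Sigma^{ij}(\cP_u)\,du
+\frac1\delta\int_{t-\delta}^t\omega^i_{s,r}\,\omega^j_{t,r+\delta}\,dr
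+\int_s^t\big(X^{\delta,i}_{s,r}-\omega^i_{s,r}\big)\dot X^{\delta,j}_r\,dr .
\]
The first term tends to $\BB^{ij}_{s,t}$ in $L^2$, because $|\cP_u|\le\delta$ for all $u$. The second has $L^2$ norm at most $(t-s)^H\delta^H$. Since $|X^{\delta,i}_{s,r}-\omega^i_{s,r}|_{L^2}\le2\delta^H$, Lemma \ref{gauss} with $\gamma=\frac12$ shows that the third is $O(\delta^{2H-1/2})$ in $L^2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
There are a $\theta$-invariant Borel set $\Omega'$ of full measure and a version $\bw=(\omega,\BB)$ of the canonical lift with the following properties. For every $I$, $\beta\in(\frac13,H)$ and $\kappa\in(0,H-\beta)$ there is a random variable $M$, finite on $\Omega'$ and belonging to every $L^q$, such that
\begin{equation}\label{rate}
|\bw|_{\beta,I}\le M,\qquad \rho_{\beta,I}(\bw_\delta,\bw)\le M\delta^\kappa
\qquad\text{for all }\omega\in\Omega',\ \delta\in(0,1].
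\end{equation}
For every $\omega\in\Omega'$ the rough path $\bw$ is geometric, and $\BB_{s,t}(\theta_\tau\omega)=\BB_{s+\tau,t+\tau}(\omega)$ for all $\tau\in\R$ and $s\le t$.
\end{theorem}

\begin{proof}
Put $\alpha=\beta+\kappa<H$ and
\[
K=\|\omega\|_{\alpha,I+[0,1]},\qquad N=\int_0^1h^{-2\kappa}\|Z^h\|_{2\beta,I}\,dh .
\]
Both are measurable, as the seminorms are countable suprema of continuous functions of $(h,\omega)$.

\smallskip
\emph{Step 1: the invariant set.} By Kolmogorov's criterion (Lemma \ref{kolm}), $K$ belongs to every $L^q$. The diagonal entries of $Z^h_{s,t}$ vanish. Every other entry is a difference of two integrals as in Lemma \ref{gauss}, with $a=V^{h,i}$ and $i\ne j$. By \eqref{XV}, $|V^{h,i}_r|_{L^q}\le Ch^{H-1}$. Fixing $\gamma\in(2\beta,2H-2\kappa)\subset(\frac12,1)$, we get
\[
|Z^h_{s,t}|_{L^q}\le Ch^{2H-\gamma-1}(t-s)^\gamma .
\]
For all large $q$, Lemma \ref{kolm} and Minkowski's inequality now give
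\[
|N|_{L^q}\le C\int_0^1h^{2H-2\kappa-\gamma-1}\,dh<\infty .
\]
Let $\Omega'$ be the set where $K$ and $N$ are finite for all admissible $(I,\beta,\kappa)$. Finiteness persists when $I$, $\beta$ or $\kappa$ is decreased, so it is enough to require it for $I=[-n,n]$ and rational $\beta,\kappa$. Thus $\Omega'$ is a Borel set of full measure. By \eqref{shift}, replacing $\omega$ by $\theta_\tau\omega$ in $K$ and $N$ amounts to replacing $I$ by $I+\tau$. Hence $\Omega'$ is invariant.

\smallskip
\emph{Step 2: convergence.} Fix $\omega\in\Omega'$ and $s<t$ in $I$. From \eqref{XV} we read off, on $I$,
\[
|X^h-\omega|\le Kh^\alpha,\qquad |\dot X^h|,\,|V^h|\le Kh^{\alpha-1},\qquad |X^h_{s,t}|\le K(t-s)^\alpha .
\]
Write $x=(t-s)/h$. Since $\beta<\alpha<2\beta<1$, it follows that
\begin{align}
|X^h_{s,t}-\omega_{s,t}|&\le2Kh^\alpha\min(1,x^\alpha)\le2Kh^{\kappa}(t-s)^\beta,\label{one}\\
|X^h_{s,t}|\big(|V^h_s|+|V^h_t|\big)&\le2K^2h^{2\alpha-1}\min(x,x^\alpha)\le2K^2h^{2\kappa-1}(t-s)^{2\beta}.\label{bdry}
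\end{align}
Inserting \eqref{bdry} into \eqref{key}, we find for $0<\varepsilon<\delta\le1$
\begin{equation}\label{two}
\|\XX^\delta-\XX^\varepsilon\|_{2\beta,I}\le\int_0^\delta\big(2K^2h^{2\kappa-1}+\|Z^h\|_{2\beta,I}\big)\,dh
\le\Big(\frac{K^2}\kappa+N\Big)\delta^{2\kappa}.
\end{equation}
So $\XX^\delta$ converges as $\delta\to0$, on every $I$ and for every $\omega\in\Omega'$. The limit is continuous in $(s,t)$, and by Lemma \ref{ident} it is a version of $\BB$. Chen's relation and \eqref{shift} pass to the limit.

Finally, \eqref{one} and \eqref{two} give the second bound in \eqref{rate} with $M=C(K+K^2+N)$; in particular $\bw$ is geometric. The first bound follows by taking $\delta=1$ and enlarging $C$, since $|\dot X^1|\le K$ implies $|\bw_1|_{\beta,I}\le C(K+K^2)$.
\end{proof}

\begin{remark}
Taking $L^q$ norms in \eqref{rate} with $\kappa=H-\beta'$, where $\beta<\beta'<H$, gives \cite[Theorem 3.1]{CGS}. Letting $\delta\to0$ gives \cite[Theorem 3.2]{CGS}. The latter is printed with $\beta\in(\frac13,\frac12)$, but the condition $\beta<H$ is implicit there: for $\beta\ge H$ the path $\omega$ is almost surely not $\beta$-H\"older.
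\end{remark}

\section{Wong--Zakai approximation of the equation with Lipschitz drift}

We work under the hypothesis of \cite{CGS}:
\begin{description}
\item[(H)] $A\in\R^{m\times m}$, the map $f:\R^m\to\R^m$ is Lipschitz, and $g:\R^m\to\R^{m\times d}$ is bounded with bounded continuous derivatives up to order three.
\end{description}
Then $b(y)=Ay+f(y)$ is Lipschitz. Equation \eqref{rde} and its approximation are the cases $\bX=\bw$ and $\bX=\bw_\delta$ of
\begin{equation}\label{eq}
dy=b(y)\,dt+g(y)\,d\bX .
\end{equation}

\subsection{Controlled solutions and the rough integral}

Define $G\in C^2_b$ by $G(x)(v\otimes w)=\big(Dg(x)[g(x)v]\big)w$. For a path $y$ and a rough path $\bX$ on $I$, set
\[
R_{s,t}=R^y_{s,t}=y_{s,t}-g(y_s)X_{s,t},\qquad \Xi_{s,t}=g(y_s)X_{s,t}+G(y_s)\XX_{s,t}.
\]

\begin{definition}
The path $y$ is a \emph{solution} of \eqref{eq} on $I$ if $\|y\|_{\beta,I}+\|R\|_{2\beta,I}<\infty$ and, for all $s<t$ in $I$,
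\begin{equation}\label{sol}
y_{s,t}=\int_s^tb(y_r)\,dr+\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\Xi_{u,v},
\end{equation}
where $\cP$ runs over the partitions of $[s,t]$.
\end{definition}

This is the notion used in \cite{CGS}: $y$ is controlled by $X$ with Gubinelli derivative $g(y)$, and the limit is the rough integral $\int_s^tg(y)\,d\bX$. If $\bX$ is the lift of a $C^1$ path, the ordinary differential equation $\dot y=b(y)+g(y)\dot X$ has a global solution for every initial value. It is a solution in the above sense, because $R_{s,t}=O(t-s)$ and $\XX_{s,t}=O((t-s)^2)$.

We need one algebraic fact. For $s\le u\le t$, Chen's relation gives
\[
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=\big(g(y)_{s,u}-Dg(y_s)[g(y_s)X_{s,u}]\big)X_{u,t}+G(y)_{s,u}\XX_{u,t}.
\]
Put $x_\lambda=y_s+\lambda y_{s,u}$. By Taylor's formula (compare \cite[Appendix B]{CGS}), the large bracket equals
\[
\int_0^1Dg(x_\lambda)[R_{s,u}]\,d\lambda+\int_0^1(1-\lambda)D^2g(x_\lambda)[y_{s,u},g(y_s)X_{s,u}]\,d\lambda ,
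\]
and $G(y)_{s,u}=\int_0^1DG(x_\lambda)[y_{s,u}]\,d\lambda$. Hence
\begin{equation}\label{defect}
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=P_1[R_{s,u},X_{u,t}]+P_2[y_{s,u},X_{s,u},X_{u,t}]+P_3[y_{s,u},\XX_{u,t}],
\end{equation}
where, by (H), the multilinear maps $P_k$ are bounded Lipschitz functions of $(y_s,y_u)$.

\subsection{Stability, existence and uniqueness}

\begin{lemma}\label{stab}
Let $y,\tilde y$ solve \eqref{eq} on $I=[\tau,\tau+T]$ with drivers $\bX,\tilde\bX$ and remainders $R,\tilde R$. Assume that $|y_\tau|$, $|\tilde y_\tau|$, $|\bX|_{\beta,I}$ and $|\tilde\bX|_{\beta,I}$ are at most $\Lambda$. Then, with $C=C(\Lambda,T,\beta,b,g)$,
\begin{align}
\|y\|_{\infty,I}+\|y\|_{\beta,I}+\|R\|_{2\beta,I}&\le C,\label{apriori}\\
\|y-\tilde y\|_{\infty,I}+\|y-\tilde y\|_{\beta,I}+\|R-\tilde R\|_{2\beta,I}&\le C\big(|y_\tau-\tilde y_\tau|+\rho_{\beta,I}(\bX,\tilde\bX)\big).\label{lip}
\end{align}
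\end{lemma}

\begin{proof}
We run one argument twice. If $F$ is an expression in $(y,\bX)$, let $\tilde F$ be the same expression in $(\tilde y,\tilde\bX)$.
\begin{itemize}
\item The first run proves \eqref{apriori}. In it, $\Delta F=F$ and $e=1$.
\item The second run proves \eqref{lip}. In it, $\Delta F=F-\tilde F$ and $e=\rho_{\beta,I}(\bX,\tilde\bX)$, and \eqref{apriori} is available for both $y$ and $\tilde y$.
\end{itemize}
For $J\subset I$ define the finite quantities
\[
E_J=e+\|\Delta y\|_{\infty,J},\qquad D_J=\|\Delta y\|_{\beta,J}+\|\Delta R\|_{2\beta,J},
\]
and put $S_{s,t}=G(y_s)\XX_{s,t}+\int_s^tb(y_r)\,dr$. The maps $b,g,G$ are Lipschitz and $g,G$ are bounded. So in both runs, for $s<t$ in $J$,
\begin{equation}\label{easy}
|\Delta y_{s,t}-\Delta R_{s,t}|=|\Delta(g(y_s)X_{s,t})|\le CE_J(t-s)^\beta,\qquad |\Delta S_{s,t}|\le CE_J(t-s)^{2\beta}.
\end{equation}
Next, \eqref{defect} gives, for $s\le u\le t$ in $J$,
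\[
|\Delta(\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t})|\le C(E_J+D_J)(t-s)^{3\beta}.
\]
In the first run this holds because the $P_k$ are bounded and each term contains exactly one factor $R_{s,u}$ or $y_{s,u}$. In the second run we change one factor at a time, bounding the others by \eqref{apriori} and $\Lambda$. Up to the factor $C(t-s)^{3\beta}$, changing $P_k$ costs $\|\Delta y\|_{\infty,J}$, changing $R_{s,u}$ or $y_{s,u}$ costs $D_J$, and changing $X$ or $\XX$ costs $e$.

Since $y_{s,t}-\int_s^tb(y_r)\,dr-\Xi_{s,t}=R_{s,t}-S_{s,t}$, equation \eqref{sol} and the sewing lemma (Lemma \ref{sew}) applied to $\Delta\Xi$ yield
\begin{equation}\label{rem}
|\Delta R_{s,t}-\Delta S_{s,t}|\le C(E_J+D_J)(t-s)^{3\beta}.
\end{equation}
By \eqref{easy} and \eqref{rem}, $D_J\le C(E_J+|J|^\beta D_J)$. If $v$ is the left endpoint of $J$, we also have $E_J\le e+|\Delta y_v|+|J|^\beta D_J$. Thus
\[
D_J\le C_0\big(e+|\Delta y_v|+|J|^\beta D_J\big)
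\]
with $C_0$ independent of $J$. Choose $\ell$ with $C_0\ell^\beta=\frac12$. For $|J|\le\ell$ we obtain
\[
D_J\le2C_0(e+|\Delta y_v|),\qquad E_J\le2(e+|\Delta y_v|).
\]
Iterating the second bound gives $E_I\le2^{\lceil T/\ell\rceil}(e+|\Delta y_\tau|)$. The first bound shows that the H\"older quotients in $D_I$ with $t-s\le\ell$ are at most $2C_0E_I$. Those with $t-s>\ell$ are at most $CE_I$, because $|\Delta y_{s,t}|+|\Delta R_{s,t}|\le CE_I$ by \eqref{easy}. Hence $E_I+D_I\le C(e+|\Delta y_\tau|)$, which is the claim in both runs.
\end{proof}

\begin{lemma}\label{exist}
If $\bX$ is a geometric rough path on $I=[\tau,\tau+T]$, then \eqref{eq} has exactly one solution on $I$ for each initial value $y_\tau$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{lip}. Let $\bX^n\to\bX$ be lifts of $C^1$ paths, and let $y^n$ be the corresponding classical solutions with the given initial value. By \eqref{lip}, $y^n$ converges uniformly to a path $y$. The bound \eqref{apriori} is uniform in $n$ and passes to $y$. So does the first run of \eqref{rem}, which gives
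\[
\Big|y_{s,t}-\int_s^tb(y_r)\,dr-\Xi_{s,t}\Big|\le C(t-s)^{3\beta}.
\]
As $3\beta>1$, summing over a partition and letting its mesh tend to zero proves \eqref{sol}.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{theorem}\label{wz}
Assume {\rm(H)}. Let $\omega\in\Omega'$, $\tau\in\R$, $T>0$, $I=[\tau,\tau+T]$, $\beta\in(\frac13,H)$ and $\kappa\in(0,H-\beta)$. Let $y$ and $y^\delta$ be the solutions driven by $\bw$ and $\bw_\delta$, with initial values in a fixed bounded set. Then there is a constant $C(\omega)$, independent of $\delta$ and of the initial values in that set, such that
\begin{equation}\label{wzrate}
\|y-y^\delta\|_{\infty,I}+\|y-y^\delta\|_{\beta,I}+\|R^y-R^{y^\delta}\|_{2\beta,I}\le C(\omega)\big(|y_\tau-y^\delta_\tau|+\delta^\kappa\big).
\end{equation}
In particular, if $y^\delta_\tau\to y_\tau$ as $\delta\to0$ and $p=1/\beta$, then
\[
\|y-y^\delta\|_{\infty,I}+\|y-y^\delta\|_{p\text{\rm-var},I}+\|R^y-R^{y^\delta}\|_{p/2\text{\rm-var},I}\longrightarrow0 .
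\]
\end{theorem}

\begin{proof}
The solutions exist and are unique by Lemma \ref{exist}. By \eqref{rate}, $|\bw|_{\beta,I}$ and $|\bw_\delta|_{\beta,I}$ are at most $2M(\omega)$. So \eqref{lip} holds with a constant independent of $\delta$, and \eqref{rate} turns it into \eqref{wzrate}. The last assertion follows from \eqref{var}.
\end{proof}

\subsection{The associated random dynamical systems}

For $\omega\in\Omega'$, let $\varphi(t,\omega,\xi)$ and $\varphi^\delta(t,\omega,\xi)$ be the values at time $t\ge0$ of the solutions driven by $\bw$ and $\bw_\delta$ that start from $\xi$ at time $0$. The shift on $\Omega$ is ergodic \cite{GS}, hence so is its restriction to $\Omega'$, although the proof below does not need this.

\begin{theorem}
Under {\rm(H)}, $\varphi^\delta$ and $\varphi$ are continuous random dynamical systems over $\Omega'$. For every $\omega\in\Omega'$ we have $\varphi^\delta(t,\omega,\xi)\to\varphi(t,\omega,\xi)$ as $\delta\to0$, uniformly for $(t,\xi)$ in bounded sets.
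\end{theorem}

\begin{proof}
The map $\varphi^\delta$ is the solution map of the ordinary differential equation
\[
\dot y=b(y)+\delta^{-1}g(y)\,(\theta_t\omega)_\delta .
\]
It is therefore jointly continuous in $(t,\omega,\xi)$, and it satisfies \eqref{cocycle} by uniqueness. The asserted convergence is contained in \eqref{wzrate}. It shows that $\varphi$ is measurable, and continuous in $(t,\xi)$. Since $\theta_s\omega\in\Omega'$ and the convergence is locally uniform in $\xi$, the identities \eqref{cocycle} pass from $\varphi^\delta$ to $\varphi$.
\end{proof}

\appendix
\section{Two classical lemmas}

Both statements concern functions with values in a Euclidean space.

\begin{lemma}[Kolmogorov's criterion; {\cite[Appendix A]{FV}}]\label{kolm}
Let $0<\eta<\gamma\le1$ and $q>1/(\gamma-\eta)$. If a continuous process $Y$ on $I$ satisfies $|Y_t-Y_s|_{L^q}\le L(t-s)^\gamma$ for all $s<t$, then
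\[
\big|\,\|Y\|_{\eta,I}\big|_{L^q}\le C(\eta,\gamma,q,|I|)\,L .
\]
\end{lemma}

\begin{lemma}[Sewing lemma; {\cite[Lemma 4.2]{FH}}]\label{sew}
Let $0<\gamma\le1<\mu$. Suppose that $\|\Xi\|_{\gamma,J}<\infty$ and that $|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le L(t-s)^\mu$ for all $s\le u\le t$ in $J$. Then, for $s<t$ in $J$, the following limit over partitions of $[s,t]$ exists, and
\[
\Big|\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\Xi_{u,v}-\Xi_{s,t}\Big|\le C(\mu)\,L\,(t-s)^\mu .
\]
\end{lemma}

\end{document}
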